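# Global well-posedness of the 3D Klein–Gordon–Schrödinger system down to $s>-1/4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Klein–Gordon–Schrödinger system on $\mathbb R^3$ is globally well-posed in $H^s\times H^\sigma\times H^{\sigma-1}$, for data of any size, whenever $s>-\frac14$, $\sigma>-\frac12$ and $s-2<\sigma<\min(2s+\frac32,s+3)$. The solutions grow at most polynomially in time. Earlier global results required $s\ge0$. The range is optimal up to its boundary: outside its closure the flow is not $C^2$, and for $s<-\frac14$ there is norm inflation.

## 1. Introduction

We study the system with Yukawa coupling
$$iu_t+\Delta u=-nu,\qquad n_{tt}+(1-\Delta)n=|u|^2$$
on $\mathbb R\times\mathbb R^3$, with $n$ real and $(u,n,n_t)(0)\in H^s\times H^\sigma\times H^{\sigma-1}$. Put $\omega=(1-\Delta)^{1/2}$ and $v=n+i\omega^{-1}n_t$. The problem is equivalent to
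$$(i\partial_t+\Delta+\operatorname{Re}v)u=0,\qquad (i\partial_t-\omega)v=-\omega^{-1}|u|^2,\qquad (u,v)(0)=(u_0,v_0)\in H^s\times H^\sigma. \tag{1}$$

### Previous results

- Pecher [P1] proved global well-posedness for $\frac7{10}<s,\sigma\le1$ with $s+\sigma>\frac32$.
- Colliander, Holmer and Tzirakis [CHT] reached $s=\sigma=0$ using only conservation of the charge $\|u\|_{L^2}^2$. Their bound on the wave is exponential in time. Polynomial bounds for smooth finite-energy solutions are in [GP].
- Using estimates of Bejenaru and Herr [BH], Pecher [P2] proved *local* well-posedness in
$$\mathcal P=\{s>-\tfrac14,\ \sigma>-\tfrac12,\ s-1<\sigma<\sigma^*(s)\},\qquad \sigma^*(s):=\min(2s+\tfrac32,\,s+2).$$
He also showed that the flow is not $C^2$ if $s<-\frac14$, $\sigma<-\frac12$ or $\sigma>2s+\frac32$.
- The best global result we know of is Pecher's [P3], which covers $s\ge0$, $s-\frac12<\sigma\le s+1$. It is still quoted as the best known in [BC]. The case $s=0$, $1<\sigma<\frac32$ is explicitly left open in [P3].
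- For the related massless wave–Schrödinger system, Akahori [A] obtained global solutions for certain negative indices.

### New results

Let
$$\mathcal R=\{s>-\tfrac14,\ \sigma>-\tfrac12,\ s-2<\sigma<\min(2s+\tfrac32,\,s+3)\}\supsetneq\mathcal P .$$
Call a solution *admissible* if, locally in time, it lies in $X^{s',b}\times Y^{\sigma',b}$ for some $s'>-\frac14$, $\sigma'>-\frac12$, $b>\frac12$. These Bourgain spaces are defined in Section 2.

**Theorem 1.** *Let $(s,\sigma)\in\mathcal R$. For every $(u_0,v_0)\in H^s\times H^\sigma$, problem (1) has a unique global admissible solution, and this solution belongs to $C(\mathbb R;H^s\times H^\sigma)$. For every $T$, the solution map into $C([-T,T];H^s\times H^\sigma)$ is real-analytic. There is $C=C(s,\sigma)$ such that*
$$\|u(t)\|_{H^s}+\|v(t)\|_{H^\sigma}\le C\big(1+|t|+\|u_0\|_{H^s}+\|v_0\|_{H^\sigma}\big)^C .$$

**Theorem 2.** *(a) If $(s,\sigma)\notin\overline{\mathcal R}$, there is no $T>0$ for which the solution map on $H^\infty$ data extends to a $C^2$ map from a neighbourhood of $0$ in $H^s\times H^\sigma$ to $C([0,T];H^s\times H^\sigma)$.*

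*(b) If $s<-\frac14$, there are $H^\infty$ data $(u_0^N,0)$ with $\|u_0^N\|_{H^s}\to0$ whose solutions satisfy $\|v^N(t)\|_{H^\sigma}\to\infty$ for all $\sigma\in\mathbb R$ and $0<t\le\frac1{10}$.*

In particular, all the local solutions of [P2] are global, including those of infinite charge. In $\mathcal R\setminus\mathcal P$, Theorem 1 also enlarges the local theory of [P2]. We make no claim on the boundary of $\mathcal R$.

### Method

As in [CHT], we use the charge and not the energy. As in Bourgain's method [B], used in [P1], we separate high and low frequencies. However, we do this once on the whole interval $[0,T]$, for the linear equation with the true potential $n$.

Suppose $u_0\in H^{-\alpha}$ and the nonlinear part of $v$ has size $W$ in $H^{0-}$. Above the frequency $K\approx W^2$ the potential is a small perturbation. We show that $u=a+r$, where $a$ obeys the estimates of a free solution and $r$ has charge $O(K^{2\alpha})$. By the nearly endpoint Strichartz estimate for waves, $r$ generates a wave whose size is linear in its charge. Hence $W\lesssim (1+W)^{4\alpha+}$, which bounds $W$ when $\alpha<\frac14$.

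By time reversal we consider only $t\ge0$.

## 2. Notation and multilinear estimates

Dyadic numbers are $1,2,4,\dots$. Let $P_N$ and $\Pi_\Lambda$ be the sharp Fourier projections to $N\le\langle\xi\rangle<2N$ and to $\langle\xi\rangle\le\Lambda$. Set
$$\|u\|_{X^{s,b}}=\|\langle\xi\rangle^s\langle\tau+|\xi|^2\rangle^b\hat u\|_{L^2},\qquad \|v\|_{Y^{\sigma,b}}=\|\langle\xi\rangle^\sigma\langle\tau+\langle\xi\rangle\rangle^b\hat v\|_{L^2}.$$
The quantities $\langle\tau+|\xi|^2\rangle$ and $\langle\tau+\langle\xi\rangle\rangle$ are the *modulations*. A subscript $T$ denotes restriction to $[0,T]$. In mixed Lebesgue norms, time comes first.

We use the following standard facts [GTV]. Let $0\le\beta<\frac12<b<1-\beta$. Then $X^{s,b}\subset C_b(\mathbb R;H^s)$, and solutions of $(i\partial_t+\Delta)u=F$ satisfy
$$\begin{aligned}\|u\|_{X^{s,b}_\delta}&\lesssim\|u(0)\|_{H^s}+\delta^{1-\beta-b}\|F\|_{X^{s,-\beta}_\delta}\qquad(\delta\le1),\\ \|u\|_{X^{s,b}_T}&\lesssim\langle T\rangle^2\big(\|u(0)\|_{H^s}+\|F\|_{X_T^{s,b-1}}\big).\end{aligned}\tag{2}$$
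By a partition of unity, the norm on $[0,T]$ is at most $C\langle T\rangle\delta^{-2}$ times the largest norm on a subinterval of length at most $\delta\le1$. We call this *gluing*. The same facts hold for $Y$. In each argument, $b>\frac12$ is chosen so that $b<1-\beta$ for the finitely many $\beta<\frac12$ that occur.

### Estimates from the literature

Let $z=P_Mz$ have wave modulation $\lesssim L_0$, and let $u_j=P_{N_j}u_j$ have Schrödinger modulation $\lesssim L_j$. Normalize all three in $L^2_{t,x}$. For $\varepsilon>0$ and $T\ge1$,
$$\|u_1\|_{L^\infty L^2}+\|u_1\|_{L^2L^6}\lesssim L_1^{1/2},\qquad\|z\|_{L^\infty L^2}\lesssim L_0^{1/2},\tag{3}$$
$$\|z\|_{L^1_TL^\infty}\lesssim_\varepsilon TM^{1+\varepsilon}L_0^{1/2},\tag{4}$$
$$\|zu_1\|_{L^2_{t,x}}\lesssim MN_1^{-1/2}(L_0L_1)^{1/2},\tag{5}$$
$$\Big|\iint zu_1\bar u_2\Big|\lesssim_\varepsilon N_1^{-1/2+\varepsilon}(L_0L_1L_2)^{1/2}\qquad\text{if } M\lesssim N_1\sim N_2.\tag{6}$$

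Estimates (3)–(5) are transferred from free solutions in the usual way.

- Estimate (3) consists of the energy and endpoint Strichartz estimates [KT].
- Estimate (4) follows from the Strichartz estimate $\|e^{-it\omega}h\|_{L^{p_1}L^{p_2}}\lesssim\|h\|_{H^{2/p_1}}$, where $\frac1{p_1}+\frac1{p_2}=\frac12$ and $p_2<\infty$ is large, by Bernstein's and Hölder's inequalities.
- Estimate (5) is [P1, Lemma 1.2].
- For $M\gg1$, estimate (6) is [BH, (3.24)–(3.25)]; see also [P2, Section 2]. For $M\lesssim1$ it follows from (5).

### A refined dyadic estimate

Write $N_{\min}$ and $N_{\max}$ for the smaller and larger of $N_1,N_2$. The resonance function is
$$\Phi=|\xi_2|^2-|\xi_1|^2-\langle\xi_2-\xi_1\rangle.$$
When $N_j\le\langle\xi_j\rangle<2N_j$ we have $\langle\xi_2-\xi_1\rangle\le4N_{\max}$, and
$$N_{\max}\ge8N_{\min}\ \Longrightarrow\ |\Phi|\gtrsim N_{\max}^2,\quad \langle\xi_2-\xi_1\rangle\sim N_{\max}.\tag{7}$$
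For $K\ge1$ let $\Omega_K=\{(\tau,\xi):|\tau|+|\xi|^2\le K^2\}$.

**Lemma 3.** *For $0<\varepsilon<1$ there is $\beta<\frac12$ such that, for $u_j=P_{N_j}u_j$ and $z\in\{v,\bar v\}$,*
$$\Big|\iint zu_1\bar u_2\Big|\lesssim N_{\min}^{1/2}\Lambda^{-1+\varepsilon}\|v\|_{Y^{0,\beta}}\|u_1\|_{X^{0,\beta}}\|u_2\|_{X^{0,\beta}}$$
*with $\Lambda=N_{\max}$. If $\hat u_1$ or $\hat u_2$ vanishes on $\Omega_K$, one may take $\Lambda=\max(N_{\max},K)$.*

*Proof.* By conjugation assume $z=v$. Localize $v,u_1,u_2$ to dyadic modulations $L_0,L_1,L_2$ and normalize them in $L^2$. Let $I$ be the integral and $\mathbf L=L_0L_1L_2$. Placing the factor of lowest modulation in $L^\infty L^2$ and using Bernstein's inequality gives
$$|I|\lesssim N_{\min}^{3/2}\mathbf L^{1/6}\le N_{\min}^{1/2}\Lambda\,\mathbf L^{1/6}.\tag{8}$$

We also have
$$|I|\lesssim N_{\min}^{1/2}L_{\max}^{-1/2}\mathbf L^{1/2}.\tag{9}$$
To see this, say $N_1=N_{\min}$. According as $L_0$, $L_1$ or $L_2$ is largest, place $(v,u_1,u_2)$ in
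$$L^2L^2\times L^2L^\infty\times L^\infty L^2,\qquad L^\infty L^2\times L^2L^3\times L^2L^6,\qquad L^\infty L^2\times L^2L^\infty\times L^2L^2,$$
and use (3) and Bernstein's inequality.

We claim that $|I|\lesssim N_{\min}^{1/2}\Lambda^{-1+\varepsilon/2}\mathbf L^{1/2}$. There are three cases.

- If $\Lambda\ge4N_{\max}$, then $\Lambda=K$, and the factor vanishing on $\Omega_K$ has modulation at least $K^2/2$. Use (9).
- If $\Lambda<4N_{\max}$ and $N_{\max}\ge8N_{\min}$, then $L_{\max}\gtrsim\Lambda^2$ by (7). Use (9).
- Otherwise $N_1\sim N_2\sim\Lambda$. Use (6), summed over $M\lesssim\Lambda$.

The geometric mean of this bound and (8), with weight $\varepsilon/4$ on (8), is at most $N_{\min}^{1/2}\Lambda^{-1+\varepsilon}\mathbf L^{1/2-\varepsilon/12}$. We can therefore sum over the modulations if $\beta>\frac12-\frac\varepsilon{12}$. ∎

**Corollary 4.** *Suppose $s_1+s_2>-\frac12$, $\rho+s_1+s_2>-\frac12$ and $\rho+s_j>-1$ for $j=1,2$. Then, for some $\beta<\frac12$ and $z\in\{v,\bar v\}$,*
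$$\Big|\iint zu_1\bar u_2\Big|\lesssim\|v\|_{Y^{\rho,\beta}}\|u_1\|_{X^{s_1,\beta}}\|u_2\|_{X^{s_2,\beta}}.$$

*Proof.* By Lemma 3, pairs with $N_1\sim N_2$ contribute $N_1^{-1/2+\varepsilon-s_1-s_2}\max(1,N_1^{-\rho})$. Pairs with $N_2\ge8N_1$ contribute $N_1^{1/2-s_1}N_2^{-1+\varepsilon-s_2-\rho}$, and the remaining pairs are symmetric. The sums converge for small $\varepsilon$. ∎

Products of rough functions are defined by continuity through this corollary. By duality it gives
$$\|(\operatorname{Re}v)u\|_{X^{\theta',-\beta}}\lesssim\|v\|_{Y^{\sigma,\beta}}\|u\|_{X^{\theta,\beta}}\quad\text{if }|\theta|,|\theta'|<\sigma+1,\ \ \theta'-\theta<\min(\tfrac12,\sigma+\tfrac12),\tag{10}$$
$$\|\omega^{-1}(u_1\bar u_2)\|_{Y^{\sigma,-\beta}}\lesssim\|u_1\|_{X^{s,\beta}}\|u_2\|_{X^{s,\beta}}\quad\text{if }s>-\tfrac14,\ \ \sigma<\sigma^*(s).\tag{11}$$

Together with (2), these estimates recover the local theory of [P2] by contraction. For $(s,\sigma)\in\mathcal P$ there is a unique solution in $X^{s,b}_\delta\times Y^{\sigma,b}_\delta$. It is analytic in the data, and $\delta$ depends only on the norm of the data. Any two admissible solutions lie in a common space of this type, which proves the uniqueness in Theorem 1.

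## 3. The linear Schrödinger equation

**Proposition 5.** *Let $\sigma>-\frac12$ and $|\theta|<\sigma+1$. There are $b_0>\frac12$ and $C_1$, depending only on $\sigma$ and $\theta$, such that the following holds for $\frac12<b\le b_0$. If $v\in Y_T^{\sigma,b}$ and $n=\operatorname{Re}v$, the problem*
$$(i\partial_t+\Delta+n)u=F\in X_T^{\theta,b-1},\qquad u(0)=f\in H^\theta$$
*has a unique solution in $X^{\theta,b}_T$, and*
$$\|u\|_{X^{\theta,b}_T}\lesssim(1+T+\|v\|_{Y_T^{\sigma,b}})^{C_1}\big(\|f\|_{H^\theta}+\|F\|_{X_T^{\theta,b-1}}\big).\tag{12}$$
*The solution operator is real-analytic in $v$. If $\theta=0$ and also $F\in L^1_TL^2$, then*
$$\|u\|_{L^\infty_TL^2}\le\|f\|_{L^2}+\|F\|_{L^1_TL^2}.\tag{13}$$

*Proof.* By (2) and (10), a Neumann series solves the problem, with uniform bounds, on intervals of length $\delta\sim(1+\|v\|)^{-1/(1-\beta-b_0)}$. This gives existence and uniqueness on $[0,T]$. The solution operator is the inverse of an operator that is affine in $v$, so it is analytic in $v$.

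Let $S(t,t')$ be the propagator. For the bounded real potentials $\Pi_kn$ it is unitary on $L^2$, and (13) holds. Both facts pass to the limit $k\to\infty$.

For $F=0$ and $\theta=0$, unitarity and gluing give (12). For $F=0$ and $\theta>0$, we raise the regularity from $0$ to $\theta$ in finitely many steps, using (10) with $\theta'>\theta$ and (2). The argument works from any initial time and in both directions, so $S(t,t')$ is polynomially bounded on $H^{|\theta|}$. Since $S(t,t')^*=S(t',t)$, it is also polynomially bounded on $H^{-|\theta|}$.

In general, put $t_j=j\delta$ and let $g_j$ be the value at $t_j$ of the solution with source $F$ and zero data at $t_{j-1}$. Then $\|g_j\|_{H^\theta}\lesssim\|F\|_{X_T^{\theta,b-1}}$, and
$$u(t_k)=S(t_k,0)f+\sum_{j\le k}S(t_k,t_j)g_j.$$
The local bound and gluing now give (12). ∎

## 4. Splitting off a part of controlled charge

The next proposition is the main step. Unlike (12), it tracks almost sharply the dependence on the nonlinear part of the wave.

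**Proposition 6.** *Fix $0<\alpha<\frac14$, $s>-\alpha$, $-\frac12<\sigma<0$, and $0<\varepsilon\le\frac1{20}$ with $5\varepsilon\le\sigma+\frac12$. For $b>\frac12$ close to $\frac12$ there is $C_0\ge1$ with the following property. Let $T\ge1$, $v_0\in H^\sigma$, $v^1\in Y^{-\varepsilon,b}$ and $D\ge T+\|v_0\|_{H^\sigma}$. Suppose*
$$K^\varepsilon\ge C_0D^2,\qquad K^{1/2-5\varepsilon}\ge W:=\|v^1\|_{Y^{-\varepsilon,b}}.\tag{14}$$
*Let $S(t)=S(t,0)$ be the propagator on $[0,T]$ for the potential $\operatorname{Re}(e^{-it\omega}v_0+v^1)$. Then for every $u_0\in H^s$ we can write $S(t)u_0=a+r$ with*
$$\|a\|_{X_T^{-\alpha,b}}+K^{-\alpha}\|r\|_{L^\infty_TL^2}\lesssim T\|u_0\|_{H^s}.$$

*Proof.* Implicit constants depend only on the fixed exponents, and not on $C_0$. Abbreviate $X^\theta=X^{\theta,b}$ and $\mathcal N^\theta=X^{\theta,b-1}$, where always $|\theta|\le\frac12+\varepsilon$. Let $R$ be the sharp space-time Fourier projection to $\Omega_K$.

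Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,2]$. Put
$$v^0=\chi(t/T)e^{-it\omega}v_0,\qquad v=v^0+v^1,\qquad n=\operatorname{Re}v.$$
Then $\|v^0\|_{Y^{\sigma,2}}\lesssim D^2\le K^\varepsilon$. By (14),
$$\|\Pi_{4\Lambda}v\|_{Y^{0,b}}\lesssim K^\varepsilon\Lambda^{-\sigma}+W\Lambda^\varepsilon\lesssim\Lambda^{1/2-4\varepsilon}\qquad(\Lambda\ge K).\tag{15}$$

In Steps 1–3 we fix a dyadic $\lambda\ge4K$ and $f=P_\lambda f$ with $\|f\|_{L^2}=1$.

**Step 1: splitting the potential.** Let $\ell=\lambda^{2-\varepsilon}$. Write $n=q+m+p$ by restricting $\hat n$ to the sets
$$q:\ \{\langle\xi\rangle\le\ell,\ |\tau|\le2\ell\},\qquad m:\ \{\langle\xi\rangle\le\ell,\ |\tau|>2\ell\},\qquad p:\ \{\langle\xi\rangle>\ell\}.$$
These sets are symmetric, so each piece is the real part of the corresponding piece of $v$. We claim that
$$\|qw\|_{\mathcal N^\theta}+\|pw\|_{\mathcal N^\theta}\lesssim K^{-\varepsilon}\|w\|_{X^\theta}\qquad\text{if }Rw=0,\tag{16}$$
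$$\|pw\|_{\mathcal N^{-1/2}}\lesssim\lambda^{-2}\|w\|_{X^{1/2}},\tag{17}$$
$$\|m\|_{L^2_{t,x}}\lesssim\lambda^{-1+3\varepsilon}K^{1/2-5\varepsilon}.\tag{18}$$

For (16), use duality, (15), and Lemma 3 with $\Lambda=\max(N_{\max},K)$. The pair $(N_1,N_2)$ contributes at most
$$N_{\min}^{1/2}\Lambda^{-1+\varepsilon}(N_{\max}/N_{\min})^{1/2+\varepsilon}\Lambda^{1/2-4\varepsilon}\le\Lambda^{-2\varepsilon}.$$
The sum over all pairs is $O(K^{-\varepsilon})$.

In (17) only pairs with $N_{\max}\ge\ell/4\ge K$ occur. Each contributes at most
$$N_{\min}^{1/2}N_{\max}^{-1+\varepsilon}(N_1N_2)^{-1/2}N_{\max}^{1/2-4\varepsilon}=N_{\max}^{-1-3\varepsilon}.$$
The sum is $\lesssim\ell^{-1-2\varepsilon}\le\lambda^{-2}$.

On the set defining $m$, the wave modulation is at least $\ell$. Hence $\|m\|_{L^2}\lesssim\ell^{-3/2}K^\varepsilon+\ell^{-1/2+\varepsilon}W$, which gives (18).

**Step 2: an approximate solution.** Define
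$$G=(i\partial_t+\Delta+i/T)^{-1}(1-R),\qquad w_0=\chi(t/T)e^{-t/T}e^{it\Delta}f.$$
The damping $i/T$ makes $G$ a space-time Fourier multiplier, which maps $\mathcal N^\theta$ to $X^\theta\cap\ker R$ with norm at most $T$. Also $Rw_0=0$ and $\|w_0\|_{X^{\theta,2}}\lesssim T^{1/2}\lambda^\theta$.

By (16), the operators $Gq$ and $Gp$ on $X^\theta\cap\ker R$ have norm $\lesssim TK^{-\varepsilon}\le(C_0T)^{-1}$. For $C_0$ large these norms are at most $\frac14$. Put
$$w=(1+G(q+p))^{-1}w_0,\qquad w'=(1+Gq)^{-1}w_0.$$
The Neumann series give
$$\|w\|_{X^\theta}+\|w'\|_{X^\theta}\lesssim T^{1/2}\lambda^\theta,\qquad\|w-w_0\|_{X^\theta}\lesssim C_0^{-1}\lambda^\theta.\tag{19}$$
On $(0,T)$ we have $(i\partial_t+\Delta+i/T)w_0=0$, and therefore
$$(i\partial_t+\Delta+i/T+n)w=E:=mw+R\big((q+p)w\big).$$

**Step 3: the error.** We show that
$$\|E\|_{L^1_TL^2}\lesssim T(K/\lambda)^{1/4}.\tag{20}$$
By (3) and Bernstein's inequality, $X^{1/2+\varepsilon}\subset L^2L^\infty$. So (18) and (19) give
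$$\|mw\|_{L^1L^2}\lesssim T^{1/2}\lambda^{-1/2+4\varepsilon}K^{1/2-5\varepsilon}\le T^{1/2}(K/\lambda)^{1/4}.$$
Next, $\|RF\|_{L^1_TL^2}\lesssim T^{1/2}K^{3/2}\|RF\|_{\mathcal N^{-1/2}}$ by the definition of $\Omega_K$. It therefore suffices to bound each term on the right of
$$R((q+p)w)=R(pw')+R((q+p)(w-w'))+R(qw')$$
by $CT^{1/2}\lambda^{-3/2}$ in $\mathcal N^{-1/2}$.

By (17) and (19), $\|pw'\|_{\mathcal N^{-1/2}}\lesssim T^{1/2}\lambda^{-3/2}$. This handles the first term.

For the second term, note that $w-w'=-(1+G(q+p))^{-1}G(pw')$. By (16), this term is $\lesssim K^{-\varepsilon}T\|pw'\|_{\mathcal N^{-1/2}}$, which suffices.

For the third term we use that $q$ changes time frequencies by at most $2\ell\ll\lambda^2$. Write $w_0=w_0^\flat+w_0^\sharp$, where $w_0^\flat$ is the part with $|\tau+|\xi|^2|\le\lambda^2/4$. Then $\|w_0^\sharp\|_{X^{-1/2}}\lesssim T^{1/2}\lambda^{-2}$, so its contribution is acceptable by (16).

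The Fourier support of $w_0^\flat$ lies in $\{\tau\le-\lambda^2/2\}$. Since $G$ does not enlarge Fourier supports, that of $q(Gq)^jw_0^\flat$ lies in
$$\{\tau\le-\lambda^2/2+2(j+1)\ell\}.$$
This set misses $\Omega_K$ when $j+1\le\lambda^\varepsilon/8$, so $R$ annihilates those terms of the Neumann series. The remaining terms sum to $O(2^{-\lambda^\varepsilon/8}T^{1/2})=O(\lambda^{-2}T^{1/2})$. This proves (20).

Now let $a_f=\chi(t/T)e^{t/T}w$. On $(0,T)$ it solves $(i\partial_t+\Delta+n)a_f=e^{t/T}E$. Its initial value is $f+h$, where $h=(w-w_0)(0)$. Apply (13) to $r_f=S(t)(f+h)-a_f$. Together with (19) and (20), this gives
$$S(t)f=a_f+r_f-S(t)h,\tag{21}$$
where
$$\|a_f\|_{X^{-\alpha}}\lesssim T^{1/2}\lambda^{-\alpha},\qquad\|r_f\|_{L^\infty_TL^2}\lesssim T(K/\lambda)^{1/4},\qquad\|h\|_{H^{\pm1/2}}\lesssim C_0^{-1}\lambda^{\pm1/2}.$$

**Step 4: absorbing $h$.** Define
$$\|u\|_Z=\inf_{u=a+r}\big(\|a\|_{X_T^{-\alpha,b}}+K^{-\alpha}\|r\|_{L^\infty_TL^2}\big),\qquad \Gamma=\sup\lambda^\alpha\|S(\cdot)f\|_Z.$$
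The supremum is over all dyadic $\lambda$ and all $f=P_\lambda f$ with $\|f\|_{L^2}=1$. By Proposition 5, $\Gamma$ is finite, and for $g\in H^{-\alpha}$,
$$\|S(\cdot)g\|_Z\le\Gamma\sum_\mu\mu^{-\alpha}\|P_\mu g\|_{L^2}.\tag{22}$$

If $\lambda<4K$, unitarity gives $\lambda^\alpha\|Sf\|_Z\le4^\alpha$. If $\lambda\ge4K$, then (21) and (22) give
$$\lambda^\alpha\|Sf\|_Z\lesssim T^{1/2}+T\Big(\frac K\lambda\Big)^{1/4-\alpha}+\frac{\Gamma}{C_0}\sum_\mu\Big(\frac\lambda\mu\Big)^\alpha\min\Big(\frac\lambda\mu,\frac\mu\lambda\Big)^{1/2}\lesssim T+\frac\Gamma{C_0}.$$
For $C_0$ large it follows that $\Gamma\lesssim T$. Since $s>-\alpha$, (22) yields $\|Su_0\|_Z\lesssim T\|u_0\|_{H^s}$. ∎

## 5. Proof of Theorem 1 in $\mathcal P$

To estimate the wave, we need no information on $r$ beyond its charge.

**Lemma 7.** *Let $0<\alpha<\frac14$, $0<\varepsilon\le\frac1{20}$ and $T\ge1$, and let $b>\frac12$ be close to $\frac12$. If $u=a+r\in X_T^{-\alpha,b}$, then*
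$$\big\||u|^2\big\|_{Y_T^{-1-\varepsilon,b-1}}\lesssim T\big(\|a\|_{X_T^{-\alpha,b}}+\|r\|_{L^\infty_TL^2}\big)^2.$$

*Proof.* By (11) it suffices to treat $\Pi_ku=\Pi_ka+\Pi_kr$ uniformly in $k$, so all products are classical. Extend $a$ to $\mathbb R$ with comparable norm, and extend $r$ by zero. The term $|a|^2$ is covered by (11).

Let $z$ have frequency $M$, wave modulation $L$ and unit $L^2$ norm. Bernstein's inequality gives $\|z\|_{L^2L^\infty}\lesssim M^{3/2}$, and hence $\|zP_Na\|_{L^2}\lesssim M^{3/2}\|P_Na\|_{X^{0,b}}$. Take geometric means of these bounds, with weight $\varepsilon$, against (4) (with $\varepsilon/4$ in place of $\varepsilon$) and (5). We get
$$\|z\|_{L^1_TL^\infty}\lesssim TM^{1+3\varepsilon/4}L^{(1-\varepsilon)/2},\qquad\|zP_Na\|_{L^2}\lesssim M^{1+\varepsilon/2}(L/N)^{(1-\varepsilon)/2}\|P_Na\|_{X^{0,b}}.$$
Sum over $M,L,N$, taking $1-b>\frac{1-\varepsilon}2$. For general $z$ this gives
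$$\|z\|_{L^1_TL^\infty}\lesssim T\|z\|_{Y^{1+\varepsilon,1-b}},\qquad\|za\|_{L^2}\lesssim\|z\|_{Y^{1+\varepsilon,1-b}}\|a\|_{X^{-\alpha,b}}.$$
The lemma now follows by duality from
$$\iint|z|\,(2|a||r|+|r|^2)\le2T^{1/2}\|za\|_{L^2}\|r\|_{L^\infty_TL^2}+\|z\|_{L^1_TL^\infty}\|r\|_{L^\infty_TL^2}^2.\qquad∎$$

**Proposition 8.** *Let $(s,\sigma)\in\mathcal P$, and let $b>\frac12$ be close to $\frac12$. Every solution $(u,v)\in X^{s,b}_{T_0}\times Y^{\sigma,b}_{T_0}$ of (1) satisfies*
$$\|u\|_{X^{s,b}_{T_0}}+\|v\|_{Y^{\sigma,b}_{T_0}}\lesssim D^C,\qquad D=1+T_0+\|u_0\|_{H^s}+\|v_0\|_{H^\sigma}.$$

*Proof.* Choose $\alpha\in(0,\frac14)$ with $s>-\alpha$, and $\sigma_0\in(-\frac12,0)$ with $\sigma_0\le\sigma$. Then choose $\varepsilon>0$ with
$$\varepsilon\le\min(\tfrac1{20},-\sigma_0),\qquad5\varepsilon\le\sigma_0+\tfrac12,\qquad\gamma:=\frac{4\alpha}{1-10\varepsilon}<1.$$

By (2) and (11), $v-e^{-it\omega}v_0$ lies in $Y^{-\varepsilon,b}_{T_0}$. Let $v^1$ be an extension whose norm $W$ is at most twice the restricted norm. Apply Proposition 6 with index $\sigma_0$ and
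$$T=\max(1,T_0),\qquad K=\max\big((C_0D^2)^{1/\varepsilon},\,W^{2/(1-10\varepsilon)}\big).$$
By linear uniqueness, $u=S(t)u_0$ on $[0,T_0]$. Hence (2) and Lemma 7 give
$$W\lesssim T^2\big\||u|^2\big\|_{Y_{T_0}^{-1-\varepsilon,b-1}}\lesssim T^5K^{2\alpha}\|u_0\|_{H^s}^2\lesssim D^C(1+W)^\gamma.$$
Since $W$ is finite and $\gamma<1$, we get $W\lesssim D^C$ with a larger $C$. Thus $\|v\|_{Y_{T_0}^{\sigma_0,b}}\lesssim D^C$.

It remains to raise the regularity. Choose $0<\eta<\frac14$ with $s\le\sigma+1-\eta$ and $\sigma\le\sigma^*(s)-\eta$. Define
$$s_k=\min(s,\sigma_k+1-\eta),\qquad\sigma_{k+1}=\min(\sigma,\sigma^*(s_k)-\eta).$$
By (12), a polynomial bound for $v$ in $Y_{T_0}^{\sigma_k,b}$ gives one for $u$ in $X_{T_0}^{s_k,b}$. By (2) and (11), this gives one for $v$ in $Y_{T_0}^{\sigma_{k+1},b}$.

If $s_k=s$, then $\sigma_{k+1}=\sigma$. If $\sigma_{k+1}=\sigma$, then $s_{k+1}=s$. Otherwise $\sigma_{k+1}\ge\sigma_k+1$, because $\sigma^*(s_k)\ge s_k+\frac54$. So $(s,\sigma)$ is reached in finitely many steps. ∎

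The local existence time depends only on the norm of the data, so Proposition 8 gives global existence with a polynomial bound. Composing finitely many local solution maps gives analyticity with values in $X_T^{s,b}\times Y_T^{\sigma,b}$. This proves Theorem 1 for $(s,\sigma)\in\mathcal P$.

## 6. Proof of Theorem 1 in $\mathcal R\setminus\mathcal P$

Here we solve in a larger space with indices in $\mathcal P$, and then recover the missing regularity. Analogous enlargements of the local theory for the Zakharov system appear in [CHN, S].

### The case $\sigma\ge s+2$

In this case $s>\frac12$. Solve (1) with the indices $(s,s+1)\in\mathcal P$. Since $H^{s+1}\cdot H^s\subset H^s$, the profile $\varphi=e^{-it\Delta}u$ belongs to $C^1([0,T];H^s)$. It is polynomially bounded there and analytic in the data. It suffices to show that the quadratic map
$$\varphi\mapsto\int_0^te^{it'\omega}|u|^2\,dt'$$
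is bounded into $C([0,T];H^{\sigma-1})$, with norm $\lesssim\langle T\rangle^C$.

Consider the contribution of $P_{N_1}u\,\overline{P_{N_2}u}$, up to the factor $\langle T\rangle^C\|\varphi\|^2_{C^1H^s}$.

- If $N_{\max}\le4N_{\min}$, then Lemma 3 and (2) bound it by $N_{\max}^{\sigma-3/2-2s+\varepsilon}$. Here we use $\sigma>1$ and $\|u\|_{X^{s,1}_T}\lesssim\langle T\rangle^{1/2}\|\varphi\|_{C^1H^s}$.
- If $N_{\max}\ge8N_{\min}$, integrate by parts in $t'$ on the Fourier side. By (7) this gains $N_{\max}^{-2}$, and Young's inequality gives the bound $N_{\max}^{\sigma-3-s}N_{\min}^{3/2-s}$.

Both bounds are summable, because $\sigma<2s+\frac32$ and $\sigma<s+3$.

### The case $s\ge\sigma+1$

Choose $s_0$ and $\theta$ with
$$\max(\sigma,\tfrac12)<s_0<\sigma+1,\qquad\max(s-2,-\tfrac12)<\theta<\sigma.$$
Solve (1) with the indices $(s_0,\sigma)\in\mathcal P$. Then $u=S_vu_0$, where $S_v$ is the propagator for $n=\operatorname{Re}v$. Moreover $v$ lies in the closed real subspace
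$$\mathcal V=\{v\in Y_T^{\sigma,b}:\ \partial_t\operatorname{Re}v=\omega\operatorname{Im}v\}.$$

We claim that $S_v:H^{\theta+2}\to C([0,T];H^{\theta+2})$ is polynomially bounded and analytic in $v\in\mathcal V$. The same is true with $L^2$ in place of $H^{\theta+2}$, by Proposition 5. Since $0<s<\theta+2$, interpolating the operators and their Taylor coefficients then gives the same statement on $H^s$, which finishes the proof.

To prove the claim we differentiate in time, as in [OT]. Let $f\in H^{\theta+2}$ and $U=S_vf\in X_T^{s_0,b}$. Since $n_t=\operatorname{Re}(-i\omega v)$, Corollary 4 with $(\rho,s_1,s_2)=(\sigma-1,s_0,-\theta)$ shows that $n_tU\in X_T^{\theta,b-1}$. For $0<\eta<\min(\frac12,\sigma+\frac12)$, the Sobolev product law gives
$$\|n(t)g\|_{H^\theta}\lesssim\|n(t)\|_{H^\sigma}\|g\|_{H^{\theta+2-\eta}}.\tag{23}$$
Proposition 5 therefore provides $U'\in X_T^{\theta,b}$ with
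$$(i\partial_t+\Delta+n)U'=-n_tU,\qquad U'(0)=i(\Delta+n(0))f.$$

For $\kappa\ge1$, (23) shows that $n(t)(\kappa^2-\Delta)^{-1}$ has norm $\lesssim\kappa^{-\eta}\|v\|_{Y_T^{\sigma,b}}$ on $H^\theta$. Take $\kappa=C(1+\|v\|_{Y_T^{\sigma,b}})^{1/\eta}$ with $C$ large. Then $\kappa^2-\Delta-n(t):H^{\theta+2}\to H^\theta$ has a uniformly bounded inverse, which is continuous in $t$. We have
$$U=(\kappa^2-\Delta-n(t))^{-1}(\kappa^2U+iU').\tag{24}$$
Indeed, if $(v,f)$ is replaced by $(\Pi_kv,\Pi_kf)$, then $U\in C^2([0,T];H^\infty)$. In that case $U'=\partial_tU$ by uniqueness, and (24) is just the equation for $U$. The general case follows by letting $k\to\infty$.

The right side of (24) is polynomially bounded in $C([0,T];H^{\theta+2})$. It is analytic in $v$, since $\kappa$ can be held fixed locally. This proves the claim, and with it Theorem 1. ∎

## 7. Proof of Theorem 2

**(a)** The flow is analytic on $H^\infty$ data by Theorem 1. If it had a $C^2$ extension, its quadratic Taylor terms would satisfy, uniformly for $0\le t\le T$,
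$$\Big\|\int_0^te^{-it'\Delta}\big(\operatorname{Re}(e^{-it'\omega}h)\,e^{it'\Delta}f\big)dt'\Big\|_{H^s}\lesssim\|h\|_{H^\sigma}\|f\|_{H^s},\qquad\Big\|\int_0^te^{it'\omega}|e^{it'\Delta}f|^2dt'\Big\|_{H^{\sigma-1}}\lesssim\|f\|_{H^s}^2.$$
Apply the first bound to $h$ and $ih$, and polarize the second. By duality, the form
$$J_t(h,f,g)=\iint\Big(\int_0^te^{it'\Phi}dt'\Big)\hat h(\xi_2-\xi_1)\hat f(\xi_1)\overline{\hat g(\xi_2)}\,d\xi_1d\xi_2$$
is then uniformly bounded on $H^\rho\times H^{s_1}\times H^{s_2}$, for both $(\rho,s_1,s_2)=(\sigma,s,-s)$ and $(1-\sigma,s,s)$.

Let $\hat f,\hat g,\hat h$ be the indicator functions of $A_1$, $A_2$ and $A_2-A_1$. If $t|\Phi|\le1$ on $A_1\times A_2$, then $|J_t|\gtrsim t|A_1||A_2|$. We let $N\to\infty$ in three examples. The first two recover the obstructions in [P2].

1. Take $A_1=A_2=\Sigma_N:=[N,N+\frac1N]\times[0,1]^2$ and $t=\min(T,\frac1{10})$. Then $N^{-2}\lesssim N^{-3/2+s_1+s_2}$, so $s\ge-\frac14$.
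2. Take $A_1=B(2Ne_1,N)$, $A_2=B(6Ne_1,N)$ and $t=cN^{-2}$. Then $N^4\lesssim N^{9/2+\rho+s_1+s_2}$, so $-\frac12\le\sigma\le2s+\frac32$.
3. Take $A_1=B(0,1)$, $A_2=B(Ne_1,1)$ and $t=cN^{-2}$. Then $N^{-2}\lesssim N^{\rho+s_2}$, so $s-2\le\sigma\le s+3$.

Hence $(s,\sigma)\in\overline{\mathcal R}$.

**(b)** As in Holmer's work on the Zakharov system [H], we show that the quadratic term dominates. Let $C_1$ be the exponent in (12) for $\sigma=\theta=0$; it does not depend on $b$. Choose $\eta>0$ with
$$s+\tfrac14+\eta<0,\qquad(4C_1+5)\eta<\tfrac1{16}.$$
Put $\hat u_0=N^{3/4+\eta}\mathbf 1_{\Sigma_N}$. Then $\|u_0\|_{H^\theta}\sim N^{\theta+1/4+\eta}$ for every $\theta$, and in particular $\|u_0\|_{H^s}\to0$.

For $0\le\nu\le1$, let $(u_\nu,v_\nu)$ be the solution with data $(\nu u_0,0)$. Set
$$d_\nu=u_\nu-\nu e^{it\Delta}u_0,\qquad y(\nu)=\|d_\nu\|_{X_1^{0,b}}.$$
The function $y$ is continuous by Section 5, and $y(0)=0$.

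Suppose $y(\nu)\le1$. Then (11), with Schrödinger index $-\frac14+\eta$, gives $\|v_\nu\|_{Y_1^{0,b}}\lesssim N^{4\eta}$. The function $d_\nu$ has zero data and solves
$$(i\partial_t+\Delta+\operatorname{Re}v_\nu)d_\nu=-\nu(\operatorname{Re}v_\nu)e^{it\Delta}u_0.$$
By (12), and (10) with $(\sigma,\theta,\theta')=(0,-\frac38,0)$,
$$y(\nu)\lesssim N^{4\eta(C_1+1)}N^{\eta-1/8}\le N^{-1/16}.$$
By continuity in $\nu$, we conclude that $y(1)\lesssim N^{-1/16}$ for large $N$.

Corollary 4 with $(\rho,s_1,s_2)=(1,0,-\frac38)$ controls the terms of $|u_1|^2$ that contain $d_1$. Thus, in $L^2$,
$$v_1(t)=ie^{-it\omega}\omega^{-1}\int_0^te^{it'\omega}|e^{it'\Delta}u_0|^2dt'+o(1).$$
Pair this with $e^{-it\omega}\omega h/\|h\|_{L^2}$, where $\hat h=\mathbf 1_{\Sigma_N-\Sigma_N}$. These test functions are bounded in every Sobolev space, uniformly in $N$. The lower bound in the first example above gives, for $0<t\le\frac1{10}$ and every $\sigma$,
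$$\|v_1(t)\|_{H^\sigma}\gtrsim t\,N^{3/2+2\eta}N^{-2}N^{1/2}-o(1)=tN^{2\eta}-o(1)\longrightarrow\infty.\qquad∎$$
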